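\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\W}{\mathcal W}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fF}{\mathfrak F}
\newcommand{\sch}{\mathsf s}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[The $pj-qk$ systems]{The $pj-qk$ Bi-orthogonal Polynomials on the Unit Circle:\\ Recurrences of Optimal Order and a Szeg\H{o} Limit Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the bi-orthogonal polynomials attached to the determinants $\det(w_{r+pj-qk})$ for all co-prime $p,q$. We show that they are characterised by a recurrence relation of order $p+q$, and that no recurrence of lower order with polynomial coefficients of bounded degree exists. The lower bound needs no further hypothesis when $\min(p,q)=1$, which covers the third order recurrences of Gharakhloo and Witte. For $p,q\ge2$ it needs further non-vanishing determinants, and it can fail without them. We obtain a Christoffel--Darboux identity and a Riemann--Hilbert characterisation assuming only that one determinant is non-zero. Finally we prove a strong Szeg\H{o} limit theorem for the $pj-k$ determinants of a class of weights containing $\exp(\zeta+u\zeta^{-2})$.
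\end{abstract}

\maketitle

\noindent{\footnotesize\textit{2020 Mathematics Subject Classification.} 42C05, 47B35, 39A06, 05E05.\\
\textit{Keywords.} bi-orthogonal polynomials, slant Toeplitz determinants, linear difference equations, Szeg\H{o} limit theorem.}

\section{Motivation}

Averages over the unitary group lead to the Toeplitz determinants $\det(w_{j-k})$. Their theory rests on a second order recurrence for bi-orthogonal polynomials, the Christoffel--Darboux identity, a $2\times2$ Riemann--Hilbert problem \cite{BDJ}, and the strong Szeg\H{o} limit theorem. For the symplectic and orthogonal groups, Altu\u{g} et al.\ \cite{ABPRW} expressed moments of derivatives of characteristic polynomials through the determinants $\det(w_{r+2j-k})$ of the weight $\exp(\zeta+u\zeta^{-2})$; see also \cite{AGKW}.

This led Gharakhloo and Witte \cite{GW1} to construct the $2j-k$ and $j-2k$ systems of polynomials, for which they proved third order recurrence relations and a Christoffel--Darboux identity. Their sequel \cite{GW2} simplifies these results and adds $3\times3$ Riemann--Hilbert problems for the same two systems. The stated aim of \cite{GW1} is a theory of
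\begin{equation}\label{Dn}
D_n^{(r)}=\det_{0\le j,k\le n-1}\left(w_{r+pj-qk}\right),\qquad D_0^{(r)}=1,
\end{equation}
for all co-prime $p,q$. The existence of an analogue of Szeg\H{o}'s theorem is posed as an open problem in \cite[\S8]{GW1}.

One part of the general theory is available from the study of the 2D Toda hierarchy. Brini, Carlet, Romano and Rossi \cite[\S2.4]{BCRR} derived a recurrence of order $p+q$ for the polynomials of any matrix with the translation symmetry of \eqref{Dn}. This bounds the order from above. Our main purpose is to prove the converse statement and the matching lower bound. To our knowledge the lower bound is new even for the $2j-k$ system.

The matrix in \eqref{Dn} is a section of a block Toeplitz matrix with $q\times p$ blocks, so the polynomials are related to multiple orthogonality of mixed type. The form of our results in \S\ref{sec:assoc} is modelled on the work of Daems and Kuijlaars \cite{DK} on the line. Mixed orthogonality on the circle, for Laurent polynomials in the CMV ordering, is studied in \cite{HM}. When $q=1$, \eqref{Dn} is also a Toeplitz minor. The limit theorems of \cite{BD,TW} treat minors in which a bounded number of rows is displaced, whereas here almost every row is displaced, most of them by an amount of order $n$.

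\subsection{Outline}
Notation is fixed in \S\ref{sec:def}. In \S\ref{sec:rec} we prove that the $pj-qk$ polynomials are exactly the solutions of a recurrence of order $p+q$ (Theorem \ref{thm:rec}). In \S\ref{sec:assoc} we obtain the Christoffel--Darboux identity, a first order matrix recurrence and a Riemann--Hilbert problem. These involve determinants at one offset only, while the corresponding results of \cite{GW1,GW2} involve several. In \S\ref{sec:order} we prove our main result, that the order $p+q$ cannot be lowered (Theorem \ref{thm:order}). In \S\ref{sec:szego} we show that Szeg\H{o} asymptotics of the usual form never occur when $p\ne q$, and we prove a substitute for $q=1$ (Theorem \ref{thm:szego}). That theorem restricts one Wiener--Hopf factor of the weight, so it answers the question of \cite{GW1} only in part. What remains open is listed in \S\ref{sec:open}.

\section{Definitions and Notations}\label{sec:def}

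Throughout, $p$ and $q$ are co-prime positive integers and $N=p+q$. The indices $\sigma$ and $\tau$ range over $0\le\sigma<p$ and $0\le\tau<q$. A \emph{moment sequence} is any complex sequence $(w_m)_{m\in\Z}$. The moments of a weight $w$ on the unit circle $\T$ are its Fourier coefficients.

\begin{definition}
For an \emph{offset} $r\in\Z$ define a bilinear form on Laurent polynomials by $\ip{x^k}{y^j}_r=w_{r+pj-qk}$. For a weight this means
\[
\ip{f}{g}_r=\int_\T f(\zeta^q)\,g(\zeta^{-p})\,\zeta^{-r}w(\zeta)\frac{d\zeta}{2\pi i\zeta}.
\]
If $D_n^{(r)}\neq0$, then $P_n(x;r)$ and $Q_n(y;r)$ denote the unique monic polynomials of degree $n$ with
\[
\ip{P_n}{y^j}_r=\ip{x^j}{Q_n}_r=h_n^{(r)}\delta_{jn}\quad(0\le j\le n),\qquad h_n^{(r)}=D_{n+1}^{(r)}/D_n^{(r)} .
\]
The offset $r$ is \emph{regular} if $D_n^{(r)}\ne0$ for all $n$.
\end{definition}

For $(p,q)=(2,1)$ these are the polynomials $P_n,Q_n$ of \cite{GW1}, and for $(p,q)=(1,2)$ they are $R_n,S_n$. The substitution $(p,q,r,w_m)\mapsto(q,p,-r,w_{-m})$ interchanges $P_n$ and $Q_n$, so we state results for $P_n$ only. For the weight with moments $w_m=t^{m^2}$, $0<t<1$, every offset is regular, since \eqref{Dn} is then a non-zero multiple of the Vandermonde determinant $\det(t^{-2pqjk})$.

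We always write
\[
s:=r-pq .
\]
From the definition,
\begin{gather}
\ip{xf}{g}_r=\ip{f}{g}_{r-q},\qquad \ip{f}{yg}_r=\ip{f}{g}_{r+p},\label{shift1}\\
\ip{x^pf}{g}_r=\ip{f}{g}_s,\qquad \ip{f}{g}_r=\ip{f}{y^qg}_s,\qquad \ip{x^pf}{y^qg}_r=\ip{f}{g}_r .\label{shift2}
\end{gather}
We shall use the following consequence of triangularity. Let $r$ be regular, $\deg F\le b$, and $\ip{F}{y^j}_r=0$ for $0\le j<a$. Then
\begin{equation}\label{expand}
F\in\operatorname{span}\{P_a,\dots,P_b\},\quad\text{and the coefficient of $P_a$ is }\ \ip{F}{y^a}_r/h_a^{(r)} .
\end{equation}

\section{Recurrence relations}\label{sec:rec}

In the Toeplitz case the three-term recurrence characterises the polynomials \cite{HvR}. Our first result extends this to all $p,q$. The implication (a)$\Rightarrow$(b) is due to \cite{BCRR}, and its short proof is included for completeness.

\begin{theorem}\label{thm:rec}
Let $P_0,P_1,\dots$ be monic polynomials with $\deg P_n=n$. The following are equivalent.
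\begin{itemize}
\item[(a)] There is a moment sequence for which $r$ and $s$ are regular and $P_n=P_n(\cdot\,;r)$ for all $n$.
\item[(b)] There are constants $a_{n,i}$, $b_{n,i}$, with $a_{n,0}\ne0$ for $n\ge0$ and $b_{n,q}\ne0$ for $n\ge q$, such that
\begin{equation}\label{rec}
x^p\Big(P_n+\sum_{i=1}^{\min(n,q)}b_{n,i}P_{n-i}\Big)=P_{n+p}+\sum_{i=0}^{p-1}a_{n,i}P_{n+i},\qquad n\ge0 .
\end{equation}
\end{itemize}
In that case the constants are unique, the bracket in \eqref{rec} equals $P_n(x;s)$, and
\begin{equation}\label{extreme}
a_{n,0}=h_n^{(s)}/h_n^{(r)},\qquad b_{n,q}=h_n^{(s)}/h_{n-q}^{(r)} .
\end{equation}
The moment sequences in \textup{(a)} are parametrised by the numbers $\ip{P_n}{y^j}_r$, $0\le n\le j<q$. These are arbitrary, except that they are non-zero for $n=j$.
\end{theorem}

\begin{proof}
Assume (a) and put $\widetilde P_n=P_n(\cdot\,;s)$. By \eqref{shift2},
\[
\ip{\widetilde P_n}{y^j}_r=\ip{\widetilde P_n}{y^{j+q}}_s,\qquad \ip{x^p\widetilde P_n}{y^j}_r=\ip{\widetilde P_n}{y^j}_s .
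\]
Applying \eqref{expand} to $\widetilde P_n$ and to $x^p\widetilde P_n$ gives \eqref{rec} and \eqref{extreme}. The difference of two relations \eqref{rec} has the form $x^pf=g$ with $\deg f<n$ and $g\in\operatorname{span}\{P_m:m\ge n\}$. Then $\ip{f}{y^j}_s=\ip{g}{y^j}_r=0$ for $0\le j<n$, so $f=0$. This proves uniqueness.

Assume (b), and let $\widetilde P_n$ now denote the bracket in \eqref{rec}. We construct linear functionals $\ell_0,\ell_1,\dots$ on $\C[x]$ with
\begin{equation}\label{ell}
\ell_j(P_n)=0\quad(n>j),\qquad \ell_j(P_j)\neq0,\qquad \ell_{j+q}(x^pf)=\ell_j(f)\quad(f\in\C[x]).
\end{equation}
Choose $\ell_0,\dots,\ell_{q-1}$ arbitrarily, subject to the first two conditions. Given $\ell_j$, it suffices to impose the third condition on the basis $\{\widetilde P_n\}$, where it reads
\[
\ell_{j+q}(P_{n+p})+\sum_{i=0}^{p-1}a_{n,i}\,\ell_{j+q}(P_{n+i})=\ell_j(\widetilde P_n),\qquad n\ge0 .
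\]
The right side vanishes for $n>j+q$, and equals $b_{j+q,q}\,\ell_j(P_j)\ne0$ for $n=j+q$. We put $\ell_{j+q}(P_n)=0$ for $n>j+q$ and solve successively for $n=j+q,\dots,0$, using $a_{n,0}\ne0$. This gives the unique $\ell_{j+q}$ satisfying \eqref{ell}.

The numbers $\ell_j(x^k)$ are invariant under $(j,k)\mapsto(j+q,k+p)$. Since $p,q$ are co-prime, they depend only on $pj-qk$, and this takes every integer value for $j,k\ge0$. Hence $\ell_j=\ip{\cdot}{y^j}_r$ for a unique moment sequence. The matrix $(\ell_j(P_n))$ is triangular with non-zero diagonal, so $r$ is regular and $P_n=P_n(\cdot\,;r)$. Moreover $\ip{\widetilde P_n}{y^j}_s=\ell_j(x^p\widetilde P_n)$ vanishes for $j<n$ and equals $a_{n,0}\ell_n(P_n)\ne0$ for $j=n$. So $s$ is regular too. Every moment sequence in (a) gives functionals satisfying \eqref{ell}, and therefore arises from this construction.
\end{proof}

When the intermediate offsets are regular, all the coefficients can be written in terms of norms. For $(p,q)=(2,1)$ and $(1,2)$ the next statement gives the pure-degree and pure-offset recurrences of \cite[\S4]{GW1}.

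\begin{corollary}
Suppose that the offsets occurring below are regular, and put $\xi_n^{(r)}=h_n^{(r-q)}/h_n^{(r)}$ and $\theta_n^{(r)}=h_n^{(r-p)}/h_{n-1}^{(r)}$. Let $\boldsymbol A^{(r)}$ and $\boldsymbol B^{(r)}$ act on sequences by $f_n\mapsto f_{n+1}+\xi_n^{(r)}f_n$ and $f_n\mapsto f_n+\theta_n^{(r)}f_{n-1}$, with the last term omitted for $n=0$. Then \eqref{rec} is
\[
x^p\,\boldsymbol B^{(r-(q-1)p)}\cdots\boldsymbol B^{(r-p)}\boldsymbol B^{(r)}P(x;r)=\boldsymbol A^{(r-(p-1)q)}\cdots\boldsymbol A^{(r-q)}\boldsymbol A^{(r)}P(x;r).
\]
In the offset there is a four-term recurrence for all $p,q$:
\[
xP_n(x;r-p-q)-xP_n(x;r-q)-\xi_n^{(r-p)}P_n(x;r-p)+\big(\xi_n^{(r)}-\theta_{n+1}^{(r)}\big)P_n(x;r)=0 .
\]
\end{corollary}

\begin{proof}
From \eqref{shift1} and \eqref{expand},
\[
xP_n(x;r-q)=P_{n+1}(x;r)+\xi_n^{(r)}P_n(x;r),\qquad P_{n+1}(x;r-p)=P_{n+1}(x;r)+\theta_{n+1}^{(r)}P_n(x;r).
\]
Iterating the first relation $p$ times and the second $q$ times gives two expressions for $x^pP_n(x;s)$, and hence the first claim. For the second claim, use the first relation at the offsets $r$ and $r-p$ to eliminate $P_{n+1}$ from the second.
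\end{proof}

\section{Associated Functions}\label{sec:assoc}

Let $z$ be a parameter. Divide a polynomial $F$ by $x^p-z$:
\[
F(x)=(x^p-z)\,G(x;z)+\sum_\sigma F_\sigma(z)x^\sigma,\qquad\text{so that}\qquad F(x)=\sum_\sigma x^\sigma F_\sigma(x^p).
\]
We define the \emph{associated polynomials} $\check F_\tau(z)=\ip{G(\cdot\,;z)}{y^\tau}_s$ and the row vector
\[
\boldsymbol c[F](z)=\big(F_0,\dots,F_{p-1},\check F_0,\dots,\check F_{q-1}\big)(z).
\]
Writing $x^pF=zF+(x^p-z)F$ shows that
\begin{equation}\label{cshift}
\boldsymbol c[x^pF]=z\,\boldsymbol c[F]+\big(0,\dots,0,\ip{F}{1}_s,\dots,\ip{F}{y^{q-1}}_s\big).
\end{equation}
We also need the formal series
\[
\Phi_\tau[F]=\sum_{J\ge0}\ip{F}{y^{qJ+\tau}}_r\,z^J,\qquad \Psi_\tau[F]=-\sum_{J<0}\ip{F}{y^{qJ+\tau}}_r\,z^J .
\]
By \eqref{shift2}, both obey the same rule \eqref{cshift} as $\check F_\tau$. Induction on the degree of $F$ therefore gives
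\begin{equation}\label{PhiPsi}
\Phi_\tau[F]=\check F_\tau+\sum_\sigma F_\sigma\,\Phi_\tau[x^\sigma],\qquad \Psi_\tau[F]=\check F_\tau+\sum_\sigma F_\sigma\,\Psi_\tau[x^\sigma].
\end{equation}

\begin{definition}
For $n\ge q$ let
\[
\W_n=\{F\in\C[x]:\ \deg F<n+p,\ \ \ip{F}{y^j}_s=0\ \text{ for } q\le j<n\}.
\]
Given a basis of $\W_n$, written as a column $\boldsymbol F_n(x)$, its \emph{Casorati matrix} $\fF_n(z)$ has as rows the vectors $\boldsymbol c[F](z)$ of the basis elements.
\end{definition}

\subsection{The Christoffel--Darboux identity}
If $D_n^{(s)}\ne0$, the \emph{reproducing kernel} $K_n(x,\eta)$ is the unique polynomial of degree less than $n$ in $x$ with $\ip{K_n(\cdot,\eta)}{y^j}_s=\eta^j$ for $0\le j<n$. When $s$ is regular it equals $\sum_{m<n}P_m(x;s)Q_m(\eta;s)/h_m^{(s)}$.

\begin{theorem}\label{thm:CD}
Let $n\ge q$ and $D_n^{(s)}\ne0$. Then $\dim\W_n=N$. For any basis of $\W_n$ the matrix $\fF_n(z)$ is invertible for $z\ne0$, and for $\eta\neq0$
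\begin{equation}\label{CD}
(x^p-\eta^{-q})\,K_n(x,\eta)=(0,\dots,0,1,\eta,\dots,\eta^{q-1})\ \fF_n(\eta^{-q})^{-1}\,\boldsymbol F_n(x).
\end{equation}
If also $D_{n+1}^{(s)}\ne0$, then for any bases of $\W_n$ and $\W_{n+1}$ there are constant invertible matrices $C_n,C_n'$ with
\begin{equation}\label{firstorder}
\fF_{n+1}(z)=C_n\diag(z,1,\dots,1)\,C_n'\,\fF_n(z).
\end{equation}
\end{theorem}

\begin{proof}
Fix $z\ne0$. Let $F\in\W_n$ satisfy $F_\sigma(z)=0$ for all $\sigma$, so that $F=(x^p-z)G$ with $\deg G<n$. Put $g_j=\ip{G}{y^j}_s$. Then
\[
\boldsymbol c[F](z)=(0,\dots,0,g_0,\dots,g_{q-1}),\qquad g_{j-q}=z\,g_j\quad(q\le j<n),
\]
the second statement being the orthogonality of $F$. If $\boldsymbol c[F](z)=0$, then $g_j=0$ for all $0\le j<n$, and so $G=0$. Thus $F\mapsto\boldsymbol c[F](z)$ is injective on $\W_n$. Counting conditions gives $\dim\W_n\ge N$, so this map is a bijection onto $\C^N$. For $z=\eta^{-q}$, the right side of \eqref{CD} is the element $F$ with $F_\sigma(z)=0$ and $g_\tau=\eta^\tau$. Then $g_j=\eta^j$ for $0\le j<n$, that is, $G=K_n(\cdot,\eta)$.

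For the last claim let $P=P_n(\cdot\,;s)$ and $\W'=\{F\in\W_n:\ip{F}{y^n}_s=0\}\subset\W_{n+1}$. Since $h_n^{(s)}\ne0$, we have $\W_n=\C P\oplus\W'$. By \eqref{shift2} the polynomial $x^pP$ lies in $\W_{n+1}$. It has degree $n+p$, so $\W_{n+1}=\C x^pP\oplus\W'$. Finally $\boldsymbol c[x^pP]=z\,\boldsymbol c[P]$ by \eqref{cshift}. This proves \eqref{firstorder} for bases adapted to the two decompositions, and hence for all bases.
\end{proof}

Relation \eqref{firstorder} is the analogue of the Szeg\H{o} recursion, and it remains valid when \eqref{rec} degenerates. If $r$ is regular, then by \eqref{shift2} and \eqref{expand} a basis of $\W_n$ is
\[
\boldsymbol P_n(x)=\big(P_{n-q}(x;r),\dots,P_{n+p-1}(x;r)\big)^T .
\]
We write $\fP_n(z)$ for its Casorati matrix.

\begin{lemma}\label{lem:cas}
Let $r,s$ be regular and $n\ge q$. Let $T_n(z)$ be the companion matrix of \eqref{rec}, with $x^p$ replaced by $z$. Then
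\begin{equation}\label{cas}
\fP_{n+1}=T_n\,\fP_n,\qquad \det\fP_n(z)=\big((-1)^{N-1}z\big)^{n-q}\,\frac{D_n^{(s)}}{D_{n-q}^{(r)}} .
\end{equation}
\end{lemma}

\begin{proof}
Apply $\boldsymbol c$ to \eqref{rec}. The last term of \eqref{cshift} vanishes for $F=P_n(\cdot\,;s)$, which gives the first identity. The basis $P_0,\dots,P_{N-1}$ is obtained by a unitriangular transformation from the polynomials $x^\sigma$ and $(x^p-z)x^\tau$. For the latter basis the Casorati matrix at $z$ is block diagonal, with determinant $D_q^{(s)}$. Now use $\det T_n=(-1)^{N-1}b_{n,q}z$ and \eqref{extreme}.
\end{proof}

\begin{remark}
For $q=1$, Cramer's rule and \eqref{cas} turn \eqref{CD} into
\[
(x^p-z)K_n(x,z^{-1})=\frac{D_{n-1}^{(r)}}{((-1)^pz)^{n-1}D_n^{(s)}}\ \det_{n-1\le m<n+p}\big((P_m)_0(z),\dots,(P_m)_{p-1}(z),P_m(x)\big).
\]
For $p=2$ this is the Christoffel--Darboux identity of \cite[\S5]{GW1}, where the kernel carries the index $n-1$.
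\end{remark}

\subsection{The Riemann--Hilbert problem}
Let $w$ be H\"older continuous on $\T$, and put
\[
W_{\sigma\tau}(z)=\frac1{pq}\sum_{\zeta^{pq}=z}\zeta^{q\sigma-p\tau-s}w(\zeta),\qquad m_\sigma=\Big\lceil\frac{n-\sigma}p\Big\rceil,\qquad n_\tau=\Big\lceil\frac{n-\tau}q\Big\rceil .
\]
We seek an $N\times N$ matrix $Y$, holomorphic off $\T$, with continuous boundary values $Y_+$ from inside and $Y_-$ from outside, such that
\begin{equation}\label{RH}
Y_+=Y_-\begin{pmatrix}\mathrm{Id}_p&W\diag(z^{-n_\tau})\\0&\mathrm{Id}_q\end{pmatrix},\qquad Y=\big(\mathrm{Id}+O(z^{-1})\big)\diag(z^{m_\sigma};z^{-n_\tau})\quad(z\to\infty).
\end{equation}

\begin{theorem}
For $n\ge q$, problem \eqref{RH} is solvable if and only if $D_n^{(s)}\ne0$. The solution is then unique. The entries of $Y(x^p)(1,x,\dots,x^{p-1},0,\dots,0)^T$ form a basis of $\W_n$, and the entry with index $\sigma\equiv n \pmod p$ is $P_n(x;s)$.
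\end{theorem}

\begin{proof}
In any row of a solution, the first $p$ entries are entire and of polynomial growth. So they are the components $F_\sigma$ of a polynomial $F$, and $\deg F<n+p$. The $J$-th Fourier coefficient of $\sum_\sigma F_\sigma W_{\sigma\tau}$ is $\ip{F}{y^{qJ+\tau}}_s$. The remaining entries are Cauchy transforms, with expansions
\[
-\sum_{J<n_\tau}\ip{F}{y^{qJ+\tau}}_s\,z^{J-n_\tau},\qquad |z|>1 .
\]
The normalisation at infinity thus says that $F\in\W_n$, and that the coefficients of $x^{pm_\sigma+\sigma}$ in $F$, followed by the numbers $-\ip{F}{y^\tau}_s$, form the corresponding row of the identity matrix. The exponents $pm_\sigma+\sigma$ run through $n,\dots,n+p-1$. This is a linear system for the remaining $n$ coefficients of $F$, with determinant $D_n^{(s)}$.

If $D_n^{(s)}\ne0$ the system has a unique solution, and the assertions follow. If $D_n^{(s)}=0$, a solution of \eqref{RH} could not be unique. But $\sum m_\sigma=\sum n_\tau=n$, so any solution has $\det Y\equiv1$ and is unique by Liouville's theorem.
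\end{proof}

\section{The order of the recurrence}\label{sec:order}

Any sequence of non-zero polynomials satisfies a first order recurrence whose coefficients have growing degree. A lower bound for the order must therefore refer to coefficients of bounded degree. We place no other restriction on the coefficients.

\begin{theorem}\label{thm:order}
Let $r$ and $s$ be regular, and assume one of the following:
\begin{itemize}
\item[(i)] $\min(p,q)=1$;
\item[(ii)] the offset $r+kp$ is regular for arbitrarily large $k$.
\end{itemize}
Then for every $d$ there are infinitely many $n$ for which the polynomials $P_n(x;r),\dots,P_{n+N-1}(x;r)$ satisfy no non-trivial linear relation with coefficients in $\C[x]$ of degree at most $d$. Thus the order $p+q$ of \eqref{rec} is the least possible.

For every co-prime pair $p,q\ge2$ there is a moment sequence, with $r$ and $s$ regular, for which the conclusion fails.
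\end{theorem}

The proof uses the height of a subspace, an idea borrowed from Diophantine approximation \cite{Sch}. A shorter recurrence would produce a space of relations whose height stays bounded for a long time. We shall see that the growth rates at $0$ and $\infty$ must then balance, and that co-primality leaves only one way for this to happen.

In this section we put $z=x^p$ in all the matrices of \S\ref{sec:assoc}. We call their first $p$ columns \emph{polynomial} and their last $q$ columns \emph{associated}. With $\boldsymbol x=(1,x,\dots,x^{p-1},0,\dots,0)^T$ we have $\boldsymbol P_n=\fP_n\boldsymbol x$. For $a\in\C\cup\{\infty\}$ let $\deg_af$ be the order of the pole at $x=a$ of a rational function or formal Laurent series $f$. It is negative at a zero, and $\deg_a0=-\infty$.

For a $\rho\times N$ matrix $V$ of rank $\rho$ over $\C(x)$, let $V_I$ be its minor on a set $I$ of $\rho$ columns. The \emph{height} of $V$ is
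\[
H(V)=\sum_{a\in\C\cup\{\infty\}}\max_I\deg_aV_I .
\]
Since $\sum_a\deg_af=0$ for rational $f\ne0$, the height is non-negative and depends only on the row space of $V$. If the entries of $V$ are polynomials of degree at most $d$, then $H(V)\le\rho d$.

Replace the entries $\check F_\tau$ of $\fP_n$ by $\Phi_\tau[F]$, respectively $\Psi_\tau[F]$. By \eqref{PhiPsi} the resulting matrices are $\fP_n\Gamma^0$ and $\fP_n\Gamma^\infty$. Here $\Gamma^0,\Gamma^\infty$ are upper unitriangular, do not depend on $n$, and leave the polynomial columns unchanged.

\begin{lemma}\label{lem:height}
Let $U$ be a $\rho\times N$ matrix of rank $\rho$ over $\C(x)$, and put $V_n=U\fP_n^{-1}$. Let $i(I)$ and $j(I)$ be the numbers of polynomial and associated columns in $I$, and set
\[
\varphi_0(n)=\max_I\Big(\deg_0(U\Gamma^0)_I+\frac{p}{q}\,j(I)\,n\Big),\qquad \varphi_\infty(n)=\max_I\Big(\deg_\infty(U\Gamma^\infty)_I-i(I)\,n\Big).
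\]
Then $\max_I\deg_a(V_n)_I=\varphi_a(n)+O(1)$ for $a=0,\infty$, and
\begin{equation}\label{height}
H(V_n)=\varphi_0(n)+\varphi_\infty(n)+\sum_{a\ne0,\infty}\max_I\deg_aU_I+O(1).
\end{equation}
The implied constants depend only on $p$ and $q$.
\end{lemma}

\begin{proof}
By orthogonality, the associated entries of $\fP_n\Gamma^0$ satisfy $\deg_0\le-pn/q+2p$. Its polynomial entries satisfy $\deg_0\le0$. Let $G^0$ be this matrix with its associated columns divided by $x^{\lfloor pn/q\rfloor}$. The polynomial entries of $\fP_n\Gamma^\infty$ satisfy $\deg_\infty<n+p$, and its associated entries satisfy $\deg_\infty<0$. Let $G^\infty$ be this matrix with its polynomial columns divided by $x^n$.

For $a=0,\infty$ the entries of $G^a$ have $\deg_a$ bounded above, and $\deg_a\det G^a=O(1)$ by \eqref{cas}. Hence the entries of $(G^a)^{-1}$ also have $\deg_a$ bounded above. The Cauchy--Binet formula, applied to $V_nG^a$ and to $V_n=(V_nG^a)(G^a)^{-1}$, gives
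\[
\max_I\deg_a(V_n)_I=\max_I\deg_a(V_nG^a)_I+O(1)=\varphi_a(n)+O(1).
\]
At any other point $a$, both $\fP_n$ and $\fP_n^{-1}$ are holomorphic by \eqref{cas}. There the same argument gives $\max_I\deg_a(V_n)_I=\max_I\deg_aU_I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:order}]
Suppose that for every $n\ge n_0\ge q$ there is a non-zero row $v_n\in\C[x]^N$, of degree at most $d$, with $v_n\boldsymbol P_n=0$. The rows $u_n=v_n\fP_n$ are non-zero, have polynomial entries, and satisfy $u_n\boldsymbol x=0$.

\emph{Step 1: a space of bounded height.} Let $R_{n,m}$ be the span of $u_n,\dots,u_{n+m}$ over $\C(x)$. The number $\min_{n\ge n_0}\dim R_{n,m}$ is non-decreasing in $m$ and lies between $1$ and $N$. So it has a constant value $\rho$ for $m\ge m_0$. Let $L$ be a large integer, and choose $n_*$ such that $R=R_{n_*,m_0+L}$ has dimension $\rho$. Then
\[
R_{n,m_0}=R\qquad\text{for } n_*\le n\le n_*+L .
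\]
Let the rows of $U$ be a basis of $R$. For these $n$, the row space of $V_n=U\fP_n^{-1}$ is spanned by the rows $v_{n+m}T_{n+m-1}\cdots T_n$ with $0\le m\le m_0$. Their entries are polynomials of degree at most $d+pm_0$. Hence
\begin{equation}\label{bounded}
0\le H(V_n)\le N(d+pm_0),\qquad n_*\le n\le n_*+L,
\end{equation}
and this bound does not depend on $L$.

\emph{Step 2: the slopes.} As functions of a real variable, $\varphi_0$ and $\varphi_\infty$ are convex and piecewise linear, with at most $q$ and $p$ break points respectively. So both are linear on some interval $[n_1,n_2]\subset[n_*,n_*+L]$ with integer endpoints and $n_2-n_1\ge L/(N+1)-2$. Let $I_0$ and $I_\infty$ attain the two maxima throughout this interval. By \eqref{height} and \eqref{bounded}, the quantity
\[
\Big|\frac pq\,j(I_0)-i(I_\infty)\Big|\,(n_2-n_1)
\]
is bounded independently of $L$. For large $L$ it follows that $p\,j(I_0)=q\,i(I_\infty)$, so $p$ divides $i(I_\infty)$. The polynomial columns of $U\Gamma^\infty$ are those of $U$, and they are linearly dependent because $U\boldsymbol x=0$. Hence $i(I_\infty)<p$, and we conclude that
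\[
i(I_\infty)=j(I_0)=0 .
\]

\emph{Step 3: vanishing at the origin.} Put $v=v_{n_1}$ and $u=u_{n_1}\in R$. By Cramer's rule, each column of $U\Gamma^0$ is a combination of the columns in $I_0$, all of which are polynomial. The coefficients are $\pm(U\Gamma^0)_I/(U\Gamma^0)_{I_0}$, where $I$ arises from $I_0$ by exchanging one column. For an associated column we have $j(I)=1$, so the maximality of $I_0$ at $n_2$ bounds $\deg_0$ of these coefficients by $-pn_2/q$. The same combinations hold among the entries of the row $u\Gamma^0$. This gives two facts:
\begin{itemize}
\item[(A)] the first $p$ entries of $u$ are not all zero;
\item[(B)] the last $q$ entries of $u\Gamma^0$ vanish at $x=0$ to order at least $pn_2/q$.
\end{itemize}
If $p=1$, then (A) already contradicts $u\boldsymbol x=0$.

\emph{Step 4: the case $q=1$, $p\geq 2$.} Let $\omega=e^{2\pi i/p}$. Suppose first that $u(\omega x)$ is proportional to $u(x)$ over $\C(x)$. Then $u(x)\,\boldsymbol x(\omega^lx)=0$ for all $l$. The first $p$ entries of $u$ then vanish, by the Vandermonde determinant, and this contradicts (A).

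Otherwise apply Lemma \ref{lem:height} to the matrix $\widetilde U$ with rows $u(x)$ and $u(\omega x)$. We mark the corresponding objects with a tilde. The sum in \eqref{height} is non-positive, because $\widetilde U$ has polynomial entries. The matrices $\Gamma^0$ and $\fP_n$ are invariant under $x\mapsto\omega x$. So (B) holds for both rows, which gives $\widetilde\varphi_0(n_2)\le0$. Also $\widetilde V_{n_1}$ has rows $v(x)$ and $v(\omega x)$, which gives $\widetilde\varphi_\infty(n_1)\le2d+O(1)$. As there is only one associated column, every pair $I$ has $i(I)\ge1$. Therefore
\[
H(\widetilde V_{n_2})\le2d-(n_2-n_1)+O(1).
\]
This is negative for large $L$, a contradiction.

\emph{Step 5: the case \textup{(ii)}.} Fix $k\ge qd$, independently of $L$, such that $r+kp$ is regular. Write
\[
v=\sum_{\kappa=0}^{p-1}x^\kappa v^{(\kappa)}(x^p),\qquad f_\kappa=v^{(\kappa)}(x^p)\,\boldsymbol P_{n_1}(x).
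\]
The first $p$ entries of $v^{(\kappa)}\fP_{n_1}$ are the components $(f_\kappa)_\sigma$. By (A), some $f_\kappa$ is non-zero, and $\deg f_\kappa<n_1+p+d$.

By \eqref{shift2}, for $J\ge d$ the coefficient of $z^J$ in the $\tau$-th associated entry of $v^{(\kappa)}\fP_{n_1}\Gamma^0$ is $\ip{f_\kappa}{y^{qJ+\tau}}_r$. It is also the coefficient of $x^{pJ+\kappa}$ in the corresponding entry of $u\Gamma^0$. Hence (B) gives
\[
\ip{f_\kappa}{y^j}_r=0,\qquad qd\le j\le n_2-q .
\]
For large $L$ this implies $\ip{f_\kappa}{y^j}_{r+kp}=0$ for $0\le j\le\deg f_\kappa$. Since $r+kp$ is regular, $f_\kappa=0$. This contradiction proves the first part of the theorem.

\emph{Step 6: the counterexample.} Let $p,q\ge2$. Let $\mathsf S$ be the shift $n\mapsto n+1$ and $\Delta=\mathsf S-1$. Put $P_n=0$ for $n<0$ and $P_n=x^n$ for $0\le n<p$, and continue by
\[
(x^p\Delta^q-\mathsf S^q\Delta^p)P_n=0,\qquad n\ge-q .
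\]
This has the form \eqref{rec}, with $a_{n,0}=(-1)^p$ and $b_{n,q}=(-1)^q$. By Theorem \ref{thm:rec}, it defines a $pj-qk$ system with $r$ and $s$ regular. Let $\Lambda=x^p\Delta^{q-2}-\mathsf S^q\Delta^{p-2}$, an operator of order $N-2$, and put $g_n=\Lambda P_n$. Then $\Delta^2g_n=0$, so the polynomials $g_n$ have bounded degree. If $g_n\ne0$, then
\[
g_{n+1}\,\Lambda P_n-g_n\,\Lambda P_{n+1}=0
\]
is a non-trivial relation among $P_n,\dots,P_{n+N-1}$. If $g_n=0$, then $\Lambda P_n=0$ is such a relation.
\end{proof}

\section{A strong Szeg\H{o} limit theorem}\label{sec:szego}

We now write $D_n^{(r)}[w]$ to display the weight. The first result rules out asymptotics of the Toeplitz form $E\,G^n$ with $E,G\neq0$.

\begin{lemma}
If $p\ne q$ and $w\in L^1(\T)$, then $|D_n^{(r)}[w]|^{1/n}\to0$.
\end{lemma}

\begin{proof}
The matrix \eqref{Dn} of a weight $f$ is an integral of rank one matrices, so its trace norm is at most $n\|f\|_1$. Fix $\kappa$ with $\min(p,q)/\max(p,q)<\kappa<1$, and put $m=\lfloor\kappa n\rfloor$. Write $w=g+f$, where $g$ is a trigonometric polynomial and $\|f\|_1\le\varepsilon$. For large $n$ the matrix of $g$ has at most $m$ non-zero rows, or at most $m$ non-zero columns. So the $n-m$ smallest singular values of the matrix of $w$ have sum at most $n\varepsilon$. By the inequality of arithmetic and geometric means,
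\[
|D_n^{(r)}[w]|\le\Big(\frac{n\|w\|_1}{m}\Big)^m\Big(\frac{n\varepsilon}{n-m}\Big)^{n-m}.
\]
Take $n$-th roots, and let $n\to\infty$ and then $\varepsilon\to0$.
\end{proof}

A different normalisation is therefore needed. Write
\[
w=w_+w_-,\qquad w_\pm(\zeta)=\exp\sum_{k\ge1}t_{\pm k}\zeta^{\pm k},\qquad E(w)=\exp\sum_{k\ge1}k\,t_kt_{-k}.
\]
In the Toeplitz case $D_n^{(0)}[w_+]=1$, so the strong Szeg\H{o} theorem can be read as $D_n^{(0)}[w]/D_n^{(0)}[w_+]\to E(w)$. In this form it extends to the $pj-k$ determinants, and by symmetry to the $j-pk$ determinants.

\begin{theorem}\label{thm:szego}
Let $q=1$, $p\ge2$ and $r\ge0$. Suppose that $\sum k|t_{-k}|^2<\infty$, and that
\begin{equation}\label{PF}
w_+(\zeta)=e^{\gamma\zeta}\prod_{i\ge1}(1-\alpha_i\zeta)^{-1},\qquad \gamma\ge0,\quad 0\le\alpha_i<1,\quad \sum\alpha_i<\infty,
\end{equation}
is not a rational function. Then $D_n^{(r)}[w_+]>0$ and
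\begin{equation}\label{szego}
\lim_{n\to\infty}\frac{D_n^{(r)}[w]}{D_n^{(r)}[w_+]}=E(w).
\end{equation}
If $\sum|t_{-k}|X^k<\infty$ for some $X>t_1$, the error is $O(n^{-1/p})$. This exponent cannot be improved.
\end{theorem}

We use standard facts about Schur functions from \cite[Chapter I]{Mac}. Let $\sch_\lambda^\pm$ be the Schur function with its $k$-th power sum specialised to $kt_{\pm k}$. Under the hypotheses of the theorem, either $\gamma>0$ or infinitely many $\alpha_i$ are positive, so $\sch^+_\lambda>0$ for every $\lambda$. Let $\nu^\downarrow$ denote the partition $\nu$ with a new row of length one appended.

The key estimate comes from a theorem of Sra \cite{Sra}, which states the following. If $\boldsymbol\alpha\in[0,\infty)^M$, and $\kappa,\kappa'$ are partitions of the same size with at most $M$ parts such that $\kappa$ dominates $\kappa'$, then $\sch_\kappa(\boldsymbol\alpha)/\sch_\kappa(1^M)\ge\sch_{\kappa'}(\boldsymbol\alpha)/\sch_{\kappa'}(1^M)$.

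\begin{lemma}\label{lem:corner}
If $w_+$ is as in Theorem \ref{thm:szego} and $\nu$ has exactly $n$ rows, then
\[
\frac{\sch^+_{\nu^\downarrow}}{t_1\,\sch^+_\nu}\le\prod_{i=1}^n\Big(1-\frac1{\nu_i+n-i+1}\Big).
\]
Equality holds for $w_+=e^\zeta$.
\end{lemma}

\begin{proof}
Let $\boldsymbol\alpha\in[0,\infty)^M$ with $M>n$. Every partition obtained by adding a box to $\nu$ dominates $\nu^\downarrow$. Apply Pieri's rule at $\boldsymbol\alpha$, then Sra's inequality, and then Pieri's rule at $1^M$. This gives
\[
\sch_{(1)}(\boldsymbol\alpha)\,\sch_\nu(\boldsymbol\alpha)\ge\frac{\sch_{\nu^\downarrow}(\boldsymbol\alpha)}{\sch_{\nu^\downarrow}(1^M)}\,M\,\sch_\nu(1^M).
\]
By the hook-content formula, $\sch_{\nu^\downarrow}(1^M)/(M\sch_\nu(1^M))$ is $(M-n)/M$ times the product in the statement. Now take $\boldsymbol\alpha=(\alpha_1,\dots,\alpha_K,\gamma/K,\dots,\gamma/K)$ with $M=2K$. As $K\to\infty$ its power sums tend to $kt_k$, which proves the inequality. The case of equality is the hook length formula.
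\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:szego}]
Let $\mu$ be the partition with $\mu_i=r+(p-1)(n-i)$ for $1\le i\le n$. The Jacobi--Trudi formula gives $D_n^{(r)}[w_+]=\sch_\mu^+>0$. By the Cauchy identity,
\[
\sum_\lambda|\sch^\pm_\lambda|^2=\exp\sum_kk|t_{\pm k}|^2<\infty,\qquad \sum_\lambda\sch_\lambda^-\sch_\lambda^+=E(w),
\]
and the last series converges absolutely by the Cauchy--Schwarz inequality. Taking one-row partitions shows that $w_\pm\in L^2(\T)$.

We have $w_{a-k}=\sum_{b\ge0}(w_-)_{a-b}(w_+)_{b-k}$ for $a,k\ge0$. The Cauchy--Binet formula then gives the known extension of Gessel's identity (see \cite{Ges} and \cite[\S4.5]{Pet})
\[
D_n^{(r)}[w]=\sum_{\ell(\nu)\le n}\sch^-_{\nu/\mu}\,\sch^+_\nu ,
\]
where $\ell(\nu)$ is the number of rows of $\nu$. Now use $\sch_{\nu/\mu}=\sum_\lambda c^\nu_{\lambda\mu}\sch_\lambda$ and $\sch_\lambda\sch_\mu=\sum_\nu c^\nu_{\lambda\mu}\sch_\nu$, where $c^\nu_{\lambda\mu}\ge0$. We obtain
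\begin{equation}\label{error}
\frac{D_n^{(r)}[w]}{D_n^{(r)}[w_+]}=E(w)-\sum_\lambda\sch^-_\lambda\,\varepsilon_n(\lambda),\qquad \varepsilon_n(\lambda)=\sum_{\ell(\nu)>n}c^\nu_{\lambda\mu}\frac{\sch_\nu^+}{\sch_\mu^+}\in[0,\sch_\lambda^+].
\end{equation}
The rearrangement is justified because $\sum|\sch_\lambda^-|\sch_\lambda^+<\infty$.

Consider the standard Markov chain on partitions, which moves from $\nu$ to $\nu+\square$ with probability $\sch^+_{\nu+\square}/(t_1\sch^+_\nu)$. Start it at $\mu$, and let $\pi_{n,m}$ be the probability that it has more than $n$ rows after $m$ steps. Let $f^\lambda$ be the number of standard tableaux of shape $\lambda$. Since $\sum_{|\lambda|=m}f^\lambda\sch_\lambda=\sch_{(1)}^m$,
\[
\sum_{|\lambda|=m}f^\lambda\varepsilon_n(\lambda)=t_1^m\,\pi_{n,m}.
\]
To acquire more than $n$ rows, the chain must at one of its $m$ steps pass from some $\nu$ to $\nu^\downarrow$, where $\ell(\nu)=n$ and $\nu_i<\mu_i+m$ for all $i$. Lemma \ref{lem:corner} therefore gives, for $m\ge1$,
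\begin{equation}\label{pi}
\pi_{n,m}\le m\prod_{j=0}^{n-1}\Big(1-\frac1{m+r+pj}\Big)\le m\Big(1+\frac{pn}{m+r}\Big)^{-1/p}\le m(m+r)^{1/p}\,n^{-1/p}.
\end{equation}
Also $\pi_{n,0}=0$. So $\varepsilon_n(\lambda)\to0$ for each $\lambda$, and \eqref{szego} follows from \eqref{error} by dominated convergence.

For the rate, write $\exp\sum|t_{-k}|X^k=\sum e_mX^m$. The characters of the symmetric group satisfy $|\chi^\lambda|\le f^\lambda$, so $|\sch_\lambda^-|\le f^\lambda e_{|\lambda|}$. By \eqref{pi}, the error is at most
\[
n^{-1/p}\sum_m e_m\,t_1^m\,m(m+r)^{1/p},
\]
and this series converges under the stated assumption. For $w=e^{\zeta+1/\zeta}$ and $r\ge1$, all terms of the sum in \eqref{error} are non-negative. By Lemma \ref{lem:corner} the term $\lambda=(1)$ equals $\prod_{j<n}\big(1-(1+r+pj)^{-1}\big)$, which is of exact order $n^{-1/p}$.
\end{proof}

For $w_+=e^\zeta$ the denominator in \eqref{szego} is given by the Frobenius formula $\sch^+_\mu=\prod_{j<k}(a_k-a_j)/\prod_ja_j!$, with $a_j=r+pj$. This yields explicit asymptotics. They include the weight of \cite{ABPRW}, for which $t_{-1}=0$.

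\begin{corollary}
Let $q=1$, $p\ge2$, $r\ge0$, and let $w=\exp(\zeta+t_{-1}\zeta^{-1}+\dots+t_{-K}\zeta^{-K})$ with complex coefficients. Then
\[
D_n^{(r)}[w]=\big(e^{t_{-1}}+O(n^{-1/p})\big)\,p^{n(n-1)/2}\prod_{j=0}^{n-1}\frac{j!}{(r+pj)!}.
\]
In particular, $P_n(x;r)$ and $Q_n(y;r)$ exist for all large $n$.
\end{corollary}

\begin{remark}
The generating functions of totally positive sequences are products of the factors in \eqref{PF} and of factors $1+\beta\zeta$ with $\beta>0$ \cite{Edr}. None of the latter can be allowed in Theorem \ref{thm:szego}. Indeed, if such a factor is present, the branching rule gives $\sch^+_{\nu^\downarrow}\ge\beta\,\sch^+_\nu$ for all $\nu$. Since $\ell(\mu)\ge n-1$, we get $t_1^2\pi_{n,2}\ge\beta^2$. For $w_-=e^{1/\zeta}$ the sum in \eqref{error} equals $\sum_mt_1^m\pi_{n,m}/m!$, which is at least $\beta^2/2$ for all $n$.
\end{remark}

\section{Prospects of future work}\label{sec:open}

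Theorem \ref{thm:rec} produces moment sequences, and we have not determined which recurrences come from integrable weights on $\T$. Theorem \ref{thm:szego} does not cover $p,q\ge2$, nor factors $w_+$ that are not totally positive. It also leaves open the asymptotics of $D_n^{(r)}[w_+]$ itself when some $\alpha_i$ are non-zero. A steepest descent analysis of \eqref{RH} is a natural approach to these asymptotic questions.

\end{document}
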